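\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Assumption}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Identifying Job Amenities and Labor Productivity\\ When Ability Is Unobserved}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Estimates of compensating differentials are biased when workers sort on ability that the analyst does not see. This paper removes the bias in the logit matching model, allowing ability of any dimension to affect productivity in any way. Weighting each match by $\exp(-\text{wage}/\sigma_1)$, where $\sigma_1$ is the scale of workers' taste shocks, makes ability independent of the job. This identifies amenities in closed form from a single cross-section, and a symmetric formula applies to productivity. The scale is identified by one noisy proxy of ability under a monotonicity condition, and generically by two when workers differ in comparative advantage. We also prove a converse. Among additive random utility models, logit is the only one in which a cross-section of jobs and wages identifies amenities whatever the distribution of ability.
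\end{abstract}

{\footnotesize\textbf{Keywords}: Matching, Unobserved heterogeneity, Compensating differentials, Roy model, Value of Statistical Life.

\textbf{JEL Classification}: C14, C35, C78, J31.}

\section{Introduction}

Since Rosen (1974) and Thaler and Rosen (1976), economists have tried to infer the value of job attributes, and of safety above all, from the wages that workers give up to obtain them. The main obstacle is unobserved ability. If abler workers take jobs that are both better paid and safer, a comparison across workers understates the value of safety and may get its sign wrong. Brown (1980) addressed the problem with panel data, and Hwang et al.\ (1992) showed how severe it can be.

Dupuy and Galichon (2022), building on Choo and Siow (2006) and Dupuy and Galichon (2014), treat the labor market as a matching model with logit taste shocks. They show that matches and wages from one market separate amenities from productivity. Their analyst observes every characteristic on which agents sort, however, and they leave unobserved heterogeneity as an open problem.

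This paper solves that problem for unobserved ability. We place no restriction on its dimension, its distribution, or the way it interacts with jobs in production. Let $x$ and $y$ be the observed attributes of workers and jobs, $\pi(y|x)$ the observed density of job choices, $W$ the observed wage, and $\sigma_1$ the scale of workers' taste shocks. If ability matters to employers but does not alter tastes, the value of amenities is
\begin{equation}\label{intro}
\alpha(x,y)=\sigma_1\log\pi(y|x)+\sigma_1\log\E\big[e^{-W/\sigma_1}\,\big|\,x,y\big]+c(x),
\end{equation}
where $c(x)$ is the usual normalization (Theorem~\ref{th:formula}). Ability affects the choice of a job only through wages, and the weight $e^{-W/\sigma_1}$ cancels the wage from the logit probability. In the weighted population, jobs are as good as randomly assigned given $x$.

The same fact identifies $\sigma_1$: at the true value, a test score must be balanced across jobs in the weighted data. We show that this is all the information the data contain (Theorem~\ref{th:sharp}) and give conditions under which it pins down $\sigma_1$ (Theorem~\ref{th:scale}). If tastes are unobserved as well, the slope of (\ref{intro}) is a positively weighted average of individual willingness to pay. With finitely many taste classes, three observations per worker recover the preferences of every class (Theorem~\ref{th:classes}).

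Our second main result is that nothing but logit will do (Theorem~\ref{th:converse}). For an arbitrary known distribution of taste shocks, we classify all the linear moment conditions that hold regardless of the distribution of ability. They are always exponential reweightings, and there are enough of them to identify amenities only under multinomial logit. Under probit there are none, and no difference in amenities is point identified.

Earlier solutions restrict ability or use panels. Bell (2024) recovers amenity prices from a noisy proxy when a single latent index governs job offers. We borrow from him the idea of using such a proxy. In Roy models, DeLeire and Timmins (2008) and Bayer et al.\ (2011) rely on independent potential wages or on conditions at the lower end of their support, and D'Haultf\oe uille and Maurel (2013) rely on separability in covariates. Wu and Xin (2024) allow a general selection rule. They take potential outcomes to be independent given observed and latent characteristics, and they use instruments for the latent ones. Lamadon et al.\ (2022) and Lamadon et al.\ (2024) recover worker types from matched employer--employee panels. These assumptions are not nested with ours, and several of these papers do not need logit. To our knowledge, none identifies amenities from one cross-section while leaving the joint distribution of potential wages free. That distribution is itself not identified (Heckman and Honor\'e, 1990), and our approach never needs it.

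Two ideas come from other literatures. Exponential tilting with an excluded variable is used for nonignorable nonresponse (Kim and Yu, 2011; Shao and Wang, 2016). That setting corresponds to two jobs, one of which pays a known constant wage, whereas here every unchosen wage is missing. Our converse is in the spirit of Chamberlain's (2010) theorem on binary panels, and it uses the operator viewpoint of Bonhomme (2012).

Section 2 sets out the model. Section 3 treats identification and estimation, and Section 4 other taste distributions. Section 5 draws the implications for the Value of Statistical Life, and Section 6 concludes. Longer proofs are in the appendix.

\section{The model}

We take the model of Dupuy and Galichon (2022) and hide part of each agent's type from the analyst.

\textbf{Populations and matching}. A worker has type $(x,\xi)$ and a job has type $(y,\zeta)$. Market participants see all four components, while the data record only $x\in\mathcal X$ and $y\in\mathcal Y$. Each component lies in an arbitrary standard Borel space. We call $\xi$ ability. It may be a whole function, giving the worker's talent at each job. A matching is a probability distribution $\pi$ of $(x,\xi,y,\zeta)$ whose two marginals are the populations of workers and jobs.

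\textbf{Demand and supply}. A match gives the worker $\alpha+w$ and the firm $\gamma-w$, plus idiosyncratic Gumbel shocks with scales $\sigma_1>0$ and $\sigma_2>0$. The amenity $\alpha$, the productivity $\gamma$ and the transfer $w$ are functions of $(x,\xi,y,\zeta)$. The transfer may be the log wage.

Workers draw their prospects from a measure $\lambda(dy)\kappa(d\zeta|y)$, and firms from a measure $\mu(dx)\nu(d\xi|x)$. The probability measures $\lambda$ and $\mu$ are known. Dupuy and Galichon use Lebesgue measure, which on a bounded set amounts to taking them uniform; one may also take the observed populations. The probability kernels $\kappa$ and $\nu$ are unknown.

\begin{condition}[Logit demands]\label{A1}
The functions $\alpha$, $\gamma$ and $w$ are bounded and measurable, and
\begin{align}
\pi(dy,d\zeta\,|\,x,\xi)&=\exp\Big(\frac{\alpha+w-u(x,\xi)}{\sigma_1}\Big)\lambda(dy)\kappa(d\zeta|y),\label{supply}\\
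\pi(dx,d\xi\,|\,y,\zeta)&=\exp\Big(\frac{\gamma-w-v(y,\zeta)}{\sigma_2}\Big)\mu(dx)\nu(d\xi|x),\label{demand}
\end{align}
where $u$ and $v$ make the right-hand sides integrate to one.
\end{condition}

\textbf{Equilibrium}. The market clears because the same $\pi$ appears in (\ref{supply}) and (\ref{demand}). We call any specification of type spaces, functions, scales and measures that satisfies Assumption~\ref{A1} a \emph{structure}. In any structure, the density of $(x,y)$ with respect to $\mu\otimes\lambda$ is bounded away from zero and infinity. We write $\pi(y|x)$ and $\pi(x|y)$ for its conditional densities.

The next assumption says that $\xi$ is ability and not taste. It is relaxed in Section~\ref{sec:tastes}.

\begin{condition}[Hidden ability]\label{A2}
The amenity $\alpha$ does not depend on $\xi$.
\end{condition}

Productivity and wages may depend on $(x,\xi,y,\zeta)$ in any way. Our object of interest is
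\[
\bar\alpha(x,y)=\sigma_1\log\int e^{\alpha(x,y,\zeta)/\sigma_1}\kappa(d\zeta|y).
\]
This is $\alpha$ itself when hidden job traits affect only productivity. Otherwise it is the inclusive value of the jobs with attributes $y$, and it reflects any omitted amenities that go with $y$. When $\gamma$ does not depend on $\zeta$, we likewise set $\bar\gamma(x,y)=\sigma_2\log\int e^{\gamma(x,\xi,y)/\sigma_2}\nu(d\xi|x)$.

\section{Identification and estimation}

\subsection{Observations}

For a random match, the analyst sees $(X,Y,W,Z)$. The observed wage is
\[
W=w(X,\xi,Y,\zeta)+\epsilon .
\]
The error $\epsilon$ is independent of all other variables. Its law is unknown, with $\E e^{t\epsilon}<\infty$ for all real $t$. The \emph{proxy} $Z$, which may be absent, is independent of $(Y,\zeta)$ given $(X,\xi)$. It can be a noisy test score. It can also be an observed component of $\xi$, that is, a productive trait excluded from tastes. It may be correlated with ability and may affect wages directly.

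Let $P$ be the joint law of all the variables. Set $\tau=1/\sigma_1$ and, for $t>0$,
\[
dP_t=\frac{e^{-tW}}{\E e^{-tW}}\,dP,\qquad
\alpha_t(x,y)=\frac1t\log\Big(\pi(y|x)\,\E\big[e^{-tW}\,\big|\,X=x,Y=y\big]\Big).
\]
Expectation under $P_t$ is written $\E_t$. The function $\alpha_t$ and the law of the observables under $P_t$ can be computed from the data. Equalities between functions hold almost everywhere.

\subsection{Identification}

\begin{theorem}\label{th:formula}
Let Assumption~\ref{A1} hold.

(i) Under Assumption~\ref{A2}, $(Y,\zeta)$ and $(\xi,Z)$ are independent given $X$ under $P_\tau$, and
\[
\bar\alpha(x,y)=\alpha_\tau(x,y)+c(x)
\]
for some bounded function $c$.

(ii) If $\gamma$ does not depend on $\zeta$, then for some bounded function $d$,
\[
\bar\gamma(x,y)=\sigma_2\log\pi(x|y)+\sigma_2\log\E\big[e^{W/\sigma_2}\,\big|\,X=x,Y=y\big]+d(y).
\]
\end{theorem}

\begin{proof}
Let $F$ be the law of $(X,\xi,Z)$. By (\ref{supply}), the law of $(X,\xi,Z,Y,\zeta)$ is $e^{\tau(\alpha+w-u)}F\,\lambda\,\kappa$. Weighting by $e^{-\tau W}$ and integrating out $\epsilon$ gives the measure
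\begin{equation}\label{product}
\E[e^{-\tau\epsilon}]\cdot e^{-\tau u(x,\xi)}F(dx,d\xi,dz)\cdot e^{\tau\alpha}\lambda(dy)\kappa(d\zeta|y).
\end{equation}
Under Assumption~\ref{A2} this is a product measure for each $x$, which proves the independence. Integrating out $(\xi,z,\zeta)$ yields
\[
\pi(y|x)\,\E[e^{-\tau W}|x,y]=\E[e^{-\tau\epsilon}]\;\E[e^{-\tau u(X,\xi)}|x]\;e^{\tau\bar\alpha(x,y)},
\]
and (i) follows on taking logarithms. For (ii), apply the same steps to (\ref{demand}) with the weight $e^{W/\sigma_2}$.
\end{proof}

Both parts can hold at once, with hidden ability on one side and hidden job quality on the other. From now on we focus on amenities.

\begin{remark}[Wage setting]
Part (i) uses only labor supply. It therefore holds under any wage-setting rule that does not price the idiosyncratic shocks, including the logit monopsony model of Card et al.\ (2018). When $w$ is the log wage, $\tau$ is the labor supply elasticity faced by a small employer.
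\end{remark}

Theorem~\ref{th:formula} places $\tau$ in the observable set
\[
T=\{t>0:\ Z\text{ and }Y\text{ are independent given }X\text{ under }P_t\}.
\]
Nothing more can be learned about amenities, even from the firms' side of the market.

\begin{theorem}\label{th:sharp}
Under Assumptions~\ref{A1} and~\ref{A2}, the identified set for $(\sigma_1,\bar\alpha)$ is exactly
\[
\big\{(1/t,\ \alpha_t+c):\ t\in T,\ c\text{ a bounded measurable function of }x\big\}.
\]
\end{theorem}

Thus the infinite-dimensional uncertainty about ability reduces to uncertainty about one number. Without a proxy $T=(0,\infty)$, and $\sigma_1$ is not identified, as in the model with no hidden types.

\subsection{The scale of taste shocks}

We fix a value of $x$, work conditionally on it, and drop it from the notation. To conclude that $T=\{\tau\}$ in the whole market, it suffices to reach this conclusion on a set of values of $x$ with positive probability. For a bounded real proxy, let $L(\xi)=\E[Z|\xi]$. For jobs $j=(y,\zeta)$ and $j'=(y',\zeta')$, the comparative advantage of $\xi$ over $\xi'$ is
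\[
\delta=\big(w(\xi,j)-w(\xi,j')\big)-\big(w(\xi',j)-w(\xi',j')\big).
\]

\begin{theorem}\label{th:scale}
Let Assumptions~\ref{A1} and~\ref{A2} hold.

(i) Let $Z$ be real and bounded. Suppose there are sets $B,B'\subset\mathcal Y$ such that
\begin{equation}\label{monotone}
\big(L(\xi)-L(\xi')\big)\,\delta\ge0
\end{equation}
for almost all $(\xi,\xi',j,j')$ with $y\in B$ and $y'\in B'$, with strict inequality on a set of positive measure. Then $\E_t[Z|Y\in B]-\E_t[Z|Y\in B']$ has the sign of $\tau-t$. Hence $T=\{\tau\}$.

(ii) Suppose that $w=w_0(\xi,y)+\psi(y,\zeta)$. If $w_0$ is the sum of a function of $\xi$ and a function of $y$, then $T=(0,\infty)$ for every proxy. Otherwise, two generic proxies $Z=(Z_1,Z_2)$ give $T=\{\tau\}$, in the following sense. Their conditional means $L_1,L_2\in L^\infty$ need only satisfy two conditions: $L_1$ lies outside a fixed closed proper subspace, and $L_2$ lies outside a countable union of closed proper subspaces that depends on $L_1$.
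\end{theorem}

Condition (\ref{monotone}) says that the workers who gain more from jobs in $B$ than from jobs in $B'$ score higher on average. The proxy may be binary and arbitrarily noisy. Wage levels, and wages in all other jobs, are unrestricted. Part (ii) says that the sorting which causes the ability bias also reveals $\sigma_1$. In the additive case, workers do not sort on ability at all.

\subsection{Unobserved tastes}\label{sec:tastes}

We now drop Assumption~\ref{A2}, so that tastes may be hidden and correlated with ability.

\begin{proposition}\label{pr:average}
Let Assumption~\ref{A1} hold, with $\mathcal Y$ open in $\R^d$ and $\kappa$ not depending on $y$. Let $\alpha$ be differentiable in $y$ with bounded gradient. Then $\alpha_\tau$ has a differentiable version, and
\[
\nabla_y\alpha_\tau(x,y)=\E_\tau\big[\nabla_y\alpha(X,\xi,Y,\zeta)\,\big|\,X=x,Y=y\big].
\]
\end{proposition}

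\begin{proof}
Expression (\ref{product}) does not use Assumption~\ref{A2}. It shows that $e^{\tau\alpha_\tau(x,y)}$ is a constant multiple of $\iint e^{\tau(\alpha-u)}F(d\xi|x)\kappa(d\zeta)$. It also shows that the integrand, once normalized, is the density of $(\xi,\zeta)$ given $(x,y)$ under $P_\tau$. Differentiate under the integral sign.
\end{proof}

The formula therefore returns an average of the marginal valuations of the workers in job $y$, with positive weights proportional to $e^{-\tau W}$. The scale can still be identified if tastes take finitely many values.

\begin{theorem}\label{th:classes}
Let Assumption~\ref{A1} hold. Fix $x$, and let there be $J$ jobs with $\lambda_j>0$ and no $\zeta$. Suppose that the vector of potential wages $(w(\xi,1),\dots,w(\xi,J))$ has a density. Suppose that workers fall into $K<J$ classes of positive mass, arbitrarily correlated with wages, with amenities $\alpha^1,\dots,\alpha^K\in\R^J$. Let the vectors $b^k=(\lambda_je^{\tau\alpha^k_j})_{j\le J}$ be linearly independent.

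(i) One cross-section identifies $\sigma_1$ and $K$ if the proxy is boundedly complete, meaning that $\E[g(\xi)|Z]=0$ implies $g(\xi)=0$ for bounded $g$.

(ii) Suppose instead that each worker is seen in three matches, with $(Y,W)$ independent across them given $\xi$. Then $\sigma_1$, $K$ and every $\alpha^k$ are identified, up to the labels of the classes and one additive constant per class.
\end{theorem}

\begin{proof}
Let $V(t)\in\R^J$ have entries $\E[e^{-tW}\ind\{Y=j\}|\xi]$. For a worker of class $k$, it is a positive multiple of $(b^k_je^{(\tau-t)w(\xi,j)})_j$. At $t=\tau$, the vectors $c$ such that $c^\top V(t)=0$ almost surely form a space of dimension $J-K>0$. At $t\ne\tau$ only $c=0$ has this property, since for $c\neq 0$ the function $\sum_jc_jb^k_je^{(\tau-t)w_j}$ vanishes on a Lebesgue-null set.

In case (i), this space equals $\{c: c^\top\E[V(t)|Z]=0\}$. In case (ii), it is the kernel of $\E[V(t)V(t)^\top]$. Both are observable, so $\tau$ and $K$ are identified.

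In case (ii) we also observe $\E[V(\tau)^{\otimes3}]=\sum_km_k(b^k)^{\otimes3}$, where $m_k>0$. By Kruskal (1977), a sum of $K$ rank-one three-way arrays whose factors are linearly independent in each mode determines these factors up to order and scale. This gives the $b^k$ up to scale, and hence the $\alpha^k$ up to constants.
\end{proof}

\subsection{Estimation}

Return to Assumption~\ref{A2}, and let $X$ take finitely many values. Suppose that $\bar\alpha=A^\top\varphi(x,y)$ for a bounded vector of basis functions $\varphi$, no nonzero linear combination of which depends on $x$ alone. The estimator has two steps, and neither requires computing an equilibrium.

First, let $\hat t$ be a root of
\[
H_n(t)=\frac1{n^2}\sum_{i,l=1}^n\ind\{X_i=X_l,\ Y_i\in B,\ Y_l\in B'\}\,e^{-t(W_i+W_l)}(Z_i-Z_l)
\]
in a compact interval of $(0,\infty)$ that contains $\tau$ in its interior. Second, run a weighted conditional logit:
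\[
\hat\beta=\arg\max_\beta\sum_{i=1}^ne^{-\hat tW_i}\Big(\beta^\top\varphi(X_i,Y_i)-\log\int e^{\beta^\top\varphi(X_i,y)}\lambda(dy)\Big).
\]

\begin{proposition}\label{pr:est}
Suppose that the sample is i.i.d., and that the conditions of Theorem~\ref{th:scale}(i) hold for every $x$ with the same $B$ and $B'$. Then $\sqrt n\,(1/\hat t-\sigma_1,\ \hat\beta/\hat t-A)$ converges in law to a centered normal vector.
\end{proposition}

\section{Other distributions of tastes}

One might hope that any known distribution of taste shocks admits some analogue of (\ref{intro}). We show that this fails even in the most favorable setting. Fix $x$, and let there be $J\ge2$ jobs, no hidden job traits, no hidden taste classes and no measurement error. Write $a\in\R^J$ for the amenities. A worker with potential wages $w\in\R^J$ takes job $j$ with probability $D_j(a+w)$, where $D$ is known.

\begin{condition}[Random utility]\label{A3}
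The map $D:\R^J\to(0,1)^J$ is continuously differentiable and $\sum_jD_j=1$. Moreover $\partial_jD_l=\partial_lD_j<0$ whenever $j\ne l$.
\end{condition}

These are the familiar properties of additive random utility with smooth, full-support shocks. They hold for probit with nonsingular covariance, nested logit and mixed logit. We say that $D$ is \emph{logit} on a set if on that set $D_j(v)=b_je^{tv_j}/\sum_lb_le^{tv_l}$ for some $t>0$ and $b_1,\dots,b_J>0$.

Let potential wages have a density $f$ that is continuous and positive on a compact box $I=I_1\times\dots\times I_J$ and zero elsewhere. The data consist of the sub-densities of accepted wages,
\begin{equation}\label{data}
p_j(w_j)=\int D_j(a+w)f(w)\,dw_{-j},\qquad j=1,\dots,J.
\end{equation}
The identified set consists of the vectors $a'$ that generate the same data together with some distribution of potential wages. It always contains the line $\{a+c(1,\dots,1):c\in\R\}$. We say that $a$ is \emph{identified} if the set contains nothing else. Productivity is unrestricted, so the firms' side can always be completed as in the proof of Theorem~\ref{th:sharp}.

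A moment condition $\E h_Y(W)=0$ holds for every distribution of potential wages on $I$ exactly when $h$ belongs to
\[
\HH=\Big\{h\in\prod_jC(I_j):\ \sum_jD_j(a+w)h_j(w_j)=0\ \text{ for all }w\in I\Big\}.
\]

\begin{theorem}\label{th:converse}
Let Assumption~\ref{A3} hold, and set $r=\dim\HH$.

(i) There are distinct numbers $t_1,\dots,t_m>0$, with $m\ge0$, and nonzero subspaces $C_1,\dots,C_m$ of $\R^J$ supported on disjoint sets of jobs, such that
\[
\HH=\bigoplus_{i=1}^m\big\{(c_je^{-t_iw_j})_{j\le J}:\ c\in C_i\big\}.
\]
Moreover $r\le J-1$, with equality if and only if $D$ is logit on $a+I$.

(ii) The identified set contains a $C^1$ manifold of dimension $J-r$ through $a$.

(iii) Amenities are identified for every $(a,I,f)$ if and only if $D$ is logit on $\R^J$. If $D$ is real analytic and not logit, they are identified for no $(a,I,f)$.

(iv) If $D$ is probit, then $r=0$, and the identified set contains a neighborhood of $a$.
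\end{theorem}

Under probit, a proxy with finitely many values does not help, provided that each conditional density of wages is continuous and positive on a box. Indeed, one can apply (iv) to each value and intersect the neighborhoods. Nested logit is an intermediate case: formula (\ref{intro}) applies within each nest, but by (iii) the full vector $a$ is not identified.

Although exact identification requires logit, the formula is stable under small departures from it.

\begin{proposition}\label{pr:approx}
Suppose that $|\log(D_j/D_l)(v)-\tau(v_j-v_l)|\le\eta$ for all $v\in a+I$. Then
\[
\Big|a_j-a_l-\sigma_1\log\frac{\E[e^{-\tau W}\ind\{Y=j\}]}{\E[e^{-\tau W}\ind\{Y=l\}]}\Big|\le\sigma_1\eta .
\]
\end{proposition}

\begin{proof}
The ratio of $e^{-\tau w_j}D_j(a+w)$ to $e^{-\tau w_l}D_l(a+w)$ lies between $e^{\tau(a_j-a_l)-\eta}$ and $e^{\tau(a_j-a_l)+\eta}$. Hence so does the ratio of their expectations.
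\end{proof}

\begin{remark}[Thick markets]
Let each type of job be offered by $N$ identical firms. Let workers draw an i.i.d.\ shock for each firm from any law in the Gumbel domain of attraction, and scale the shocks by the extreme-value norming constants. The best shocks in the $J$ types then converge in law to independent Gumbel variables. Since ties have probability zero in the limit, the choice probabilities converge to logit uniformly on compact sets, and $\eta\to0$ as $N\to\infty$. This is the mechanism behind Menzel (2015).
\end{remark}

\section{Application}

We now ask what hidden ability does to estimates of the Value of Statistical Life (VSL). With log wages, the VSL is $-\partial\bar\alpha/\partial y$ times earnings, where $y$ is the risk of fatal injury. The identification formula of Dupuy and Galichon (2022) gives, up to a function of $x$,
\[
\alpha^{DG}(x,y)=\sigma_1\log\pi(y|x)-\E[W|x,y].
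\]
By Theorem~\ref{th:formula}, again up to a function of $x$,
\begin{equation}\label{bias}
\bar\alpha(x,y)-\alpha^{DG}(x,y)=\sigma_1\log\E\big[e^{-(W-\E[W|x,y])/\sigma_1}\,\big|\,x,y\big].
\end{equation}
For a given $\sigma_1$, the whole ability bias can thus be read from the distribution of wage residuals. It vanishes if that distribution does not vary with the job. If the residuals are normal, the right-hand side is $\operatorname{Var}(W|x,y)/(2\sigma_1)$. In that case the VSL is understated exactly when wages are more dispersed in safer jobs.

For an example, let $\lambda$ be uniform on $[-1,1]$ and let $\epsilon$ be normal. Take
\[
\alpha(y)=-py,\qquad w(\xi,y)=py+(\theta_0-\theta_1y)\xi,\qquad \theta_0>\theta_1>0,
\]
so that ability is better rewarded in safe jobs. Let $\xi$ have density proportional to $e^{\tau u(\xi)-\xi^2/2}$. Wages are unbounded here, but all the integrals in the proof of Theorem~\ref{th:formula} are finite. Given $y$, ability is normal with mean $\tau(\theta_0-\theta_1y)$ and variance one. It follows that
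\[
\E[W|y]=py+\tau(\theta_0-\theta_1y)^2,\qquad \log\pi(y)=\tfrac12\tau^2(\theta_0-\theta_1y)^2+\text{constant}.
\]
At $y=0$, the three methods value risk as follows.
\begin{center}
\begin{tabular}{ll}
\hline
Hedonic regression & $p-2\tau\theta_0\theta_1$\\
Matching on observables & $p-\tau\theta_0\theta_1$\\
Formula (\ref{intro}) & $p$\\
\hline
\end{tabular}
\end{center}
The first two have the wrong sign once $\tau\theta_0\theta_1>p$.

We do not re-estimate the VSL, but the published figures suggest that the correction can matter. Dupuy and Galichon report $\sigma_1=0.046$ and a loss of $0.023$ log points per standard deviation of risk. At these values and with normal residuals, the correction equals their entire estimate if the variance of log wages changes by about $0.002$ per standard deviation of risk.

\section{Discussion and conclusion}

\subsection{Counterfactual equilibria}

Counterfactuals depend on how wages are linked across jobs, and one further assumption settles this. Suppose that there is no $\zeta$, that $\xi$ is real with a continuous distribution given $x$, and that wages increase with $\xi$. Let $\epsilon$ be centered normal, and let $\sigma_1$ be identified.

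True wages are bounded, so $\operatorname{Var}\epsilon=\lim_{t\to\infty}2t^{-2}\log\E e^{tW}$, and the error can be removed by deconvolution. Relabel $\xi$ by its rank under $P_\tau$ given $x$. By Theorem~\ref{th:formula}, this rank is uniform given $(X,Y)$ under $P_\tau$. Hence $w(x,\cdot,y)$ is the conditional quantile function of the true wage under $P_\tau$, and undoing the weights recovers the full matching. If $\sigma_2$ is given and $\nu$ is the population distribution of ability, (\ref{demand}) then gives $\gamma$ up to a function of $y$. These are the inputs that Dupuy and Galichon use to compute counterfactual matchings and wages.

\subsection{Income effects}

The method does not require utility to be linear in the transfer. Take the setting of Section 4, with choice probabilities $e^{U_j(w_j)}/S(w)$, where $S(w)=\sum_le^{U_l(w_l)}$ and the $U_j$ are unknown continuous functions. The next result uses a completeness argument of the kind found in D'Haultf\oe uille (2010).

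\begin{proposition}
If $Z$ is independent of $Y$ given $w$ and boundedly complete for $w$, then the functions $U_j$ are identified on $I_j$ up to one common constant.
\end{proposition}

\begin{proof}
Suppose that $\tilde U$ generates the same data, with $Z$ again independent of $Y$ given potential wages. Computing in that model, $\E[e^{-\tilde U_j(W)}\ind\{Y=j\}|Z]$ does not depend on $j$. In the true model, it equals $\E[e^{U_j(w_j)-\tilde U_j(w_j)}/S(w)\,|\,Z]$. Completeness and continuity give $U_j(w_j)-\tilde U_j(w_j)=U_l(w_l)-\tilde U_l(w_l)$ on $I$ for all $j\neq l$. The two sides depend on different coordinates, so they are constant.
\end{proof}

\subsection{Conclusion}

In the logit matching model, one cross-section with a noisy proxy identifies the value of job amenities in the presence of ability of any dimension. Without the proxy, it identifies them up to the single parameter $\sigma_1$. No other additive random utility model has this property, even when its distribution of shocks is fully known.

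The approach has limits. Every worker must have a wage offer at every type of job under study, and omitted amenities remain part of $\bar\alpha$. The weights also become very uneven when $\sigma_1$ is small relative to the dispersion of wages, so the estimator may then need large samples. Its performance on data is left for future work.

\appendix
\section*{Appendix}
\section{Proofs for Section 3}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
By Theorem~\ref{th:formula}, every structure that generates the data yields a point of the stated set. Conversely, fix $t\in T$. We construct a structure with $\sigma_1=1/t$ and amenity $\alpha_t$. Adding a function $c(x)$ to the amenity then changes only $u$.

Let $W^\circ=W-\epsilon$, and let $R$ be the law of $(X,Z,Y,W^\circ)$ under $P_t$. Since $\epsilon$ is independent of these variables, $R$ is their law under $P$, weighted by $e^{-tW^\circ}/C$ with $C=\E e^{-tW^\circ}$. Since $t\in T$,
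\[
R(dx,dz,dy)=R(dx,dz)\,\varrho(y|x)\lambda(dy),
\]
where $\varrho(\cdot|x)$ is the probability density proportional to $e^{t\alpha_t(x,\cdot)}$. Let $Q(\cdot|x,z,y)$ be a bounded, jointly measurable version of the conditional quantile function of $W^\circ$ under $R$.

Take no hidden job trait, and take the hidden ability to be $\xi'=(z,\omega)$ with $\omega\in(0,1)$. Set $w'(x,\xi',y)=Q(\omega|x,z,y)$ and
\[
\pi'(dx,d\xi',dy)=C\,e^{tw'}\,R(dx,dz)\,d\omega\,\varrho(y|x)\lambda(dy).
\]
Under the measure $R(dx,dz)\,d\omega\,\varrho\,\lambda$, the vector $(x,z,y,w')$ has law $R$. Under $\pi'$ it therefore has the law that $(X,Z,Y,W^\circ)$ has under $P$. Adding an independent copy of $\epsilon$ reproduces the data. The proxy is a component of $\xi'$, so it is admissible.

Under $\pi'$, the law of $y$ given $(x,\xi')$ is proportional to $e^{t(\alpha_t+w')}\lambda(dy)$. This is (\ref{supply}), and Assumption~\ref{A2} holds. Finally, set $\nu(d\xi'|x)=R(dz|x)\,d\omega$. Then $\pi'$ has a density $\chi$ with respect to $\mu\,\nu\,\lambda$ that is bounded away from zero and infinity. For any $\sigma_2>0$, the bounded productivity $\gamma'=w'+\sigma_2\log\chi$ satisfies (\ref{demand}).
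\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:scale}]
Define the finite measures $q(d\xi)=e^{-\tau u(\xi)}F(d\xi)$ and $\rho(dj)=e^{\tau\alpha(j)}\lambda(dy)\kappa(d\zeta|y)$. They have the same null sets as $F$ and $\lambda\kappa$. For real $s$, put
\[
m_B(\xi,s)=\int_{\{y\in B\}}e^{sw(\xi,j)}\rho(dj).
\]
With $s=\tau-t$, equation (\ref{supply}) gives
\[
\E[Ze^{-tW}\ind\{Y\in B\}]=\E[e^{-t\epsilon}]\int L\,m_B\,dq,
\]
and the same formula holds with $Z$ and $L$ replaced by $1$. So $\E_t[Z|Y\in B]-\E_t[Z|Y\in B']$ has the sign of
\[
\Delta_{B,B'}(s;L)=\int L\,m_B\,dq\int m_{B'}\,dq-\int L\,m_{B'}\,dq\int m_B\,dq .
\]
Write this as a double integral over $(\xi,\xi')$ and symmetrize:
\begin{equation}\label{sym}
\Delta_{B,B'}(s;L)=\frac12\int\big(L(\xi)-L(\xi')\big)\big(e^{s\delta}-1\big)\,e^{s(w(\xi',j)+w(\xi,j'))}\,q(d\xi)q(d\xi')\rho(dj)\rho(dj'),
\end{equation}
where the integral runs over $y\in B$ and $y'\in B'$.

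(i) The factor $e^{s\delta}-1$ has the sign of $s\delta$. By (\ref{monotone}), $\Delta_{B,B'}(s;L)$ has the sign of $s$.

(ii) If $w_0$ is additive, then for every $t$ the law of $(\xi,Z)$ and $(Y,\zeta)$ under $P_t$ is a product. Hence $T=(0,\infty)$.

Suppose now that $w_0$ is not additive. For $s\ne0$, let $N_s$ be the set of $L\in L^\infty(q)$ such that $\Delta_{B,B'}(s;L)=0$ for all $B$ and $B'$. It is a closed subspace, and we claim that it is proper. Otherwise, taking $B'=\mathcal Y$ would give
\[
m_B(\xi,s)=m_{\mathcal Y}(\xi,s)\,\varsigma(B)\quad\text{for almost all }\xi,\qquad
\varsigma(B)=\frac{\int m_B\,dq}{\int m_{\mathcal Y}\,dq}.
\]
Let $B$ range over a countable generating algebra. For almost every $\xi$, the measures $B\mapsto m_B(\xi,s)$ and $m_{\mathcal Y}(\xi,s)\varsigma$ then coincide. The first has density $e^{sw_0(\xi,y)}$ with respect to a measure that is equivalent to $\lambda$ and does not depend on $\xi$. Thus $e^{sw_0}$ is a function of $\xi$ times a function of $y$, which contradicts the hypothesis.

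Let $L_1\notin N_1$. For some $B$ and $B'$, the real-analytic function $\Delta_{B,B'}(\cdot;L_1)$ is not identically zero, so its zero set $\mathcal S$ is countable. Let $L_2$ lie outside $\bigcup_{s\in\mathcal S\setminus\{0\}}N_s$. Then no $s\ne0$ balances both proxies, and so $T=\{\tau\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:est}]
The function $H_n$ is a fixed quadratic polynomial in finitely many sample means, each of the form $n^{-1}\sum_ig(X_i,Y_i,Z_i)e^{-tW_i}$ with $g$ bounded. Since $W$ has all exponential moments, $H_n$ and $H_n'$ converge uniformly on compact sets to $H$ and $H'$, where
\[
H(t)=(\E e^{-t\epsilon})^2\sum_xP(X=x)^2\,\Delta^x_{B,B'}(\tau-t;L).
\]
Here $\Delta^x$ is the function (\ref{sym}) for the given $x$. By (\ref{sym}) and (\ref{monotone}), $H$ has the sign of $\tau-t$ and $H'(\tau)<0$. So a root exists with probability tending to one, and $\hat t\to\tau$. A Taylor expansion and the delta method show that $\hat t$ is asymptotically linear.

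By Theorem~\ref{th:formula}, under $P_\tau$ the density of $Y$ given $X$ is proportional to $e^{\tau A^\top\varphi}$. The second-step criterion, divided by $n$, therefore converges to a positive multiple of a correctly specified expected log-likelihood. This limit is maximized at $\beta=\tau A$, and the condition on $\varphi$ makes its Hessian negative definite. Concavity gives $\hat\beta\to\tau A$.

The score and its derivatives in $(t,\beta)$ are locally dominated by $Ce^{C|W|}$ for some constant $C$, and this bound is square integrable. Expanding the first-order condition around $(\tau,\tau A)$ shows that $\hat\beta$ is asymptotically linear too. The central limit theorem and the delta method complete the proof.
\end{proof}

\section{Proof of Theorem~\ref{th:converse}}

Throughout, $D_j$ stands for $D_j(a+w)$ and $h_j$ for $h_j(w_j)$.

\textbf{Step 1: $\HH$ is finite-dimensional and closed under differentiation}. Let $h\in\HH$ and $w^\circ\in I$. Hold $w_{-j}$ at $w^\circ_{-j}$. The defining identity gives
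\[
h_j(w_j)=-\sum_{l\ne j}h_l(w_l^\circ)\,\frac{D_l}{D_j}.
\]
So $h_j$ is continuously differentiable, and $h=0$ whenever $h_l(w_l^\circ)=0$ for all $l$. Evaluation at any point of $I$ is therefore injective on $\HH$. Its image is orthogonal to the vector $D$, so $r\le J-1$.

Differentiating the identity with respect to $w_j$ gives
\begin{equation}\label{diff}
-D_jh_j'=\sum_l(\partial_jD_l)\,h_l .
\end{equation}
By Assumption~\ref{A3}, $\sum_j\partial_jD_l=\sum_j\partial_lD_j=0$. Summing (\ref{diff}) over $j$ therefore gives $\sum_jD_jh_j'=0$. Thus $Gh=(-h_j')_j$ defines a linear map $G:\HH\to\HH$.

\textbf{Step 2: all moment conditions are exponential}. By Step 1, for each $w\in I$ the form $\langle h,g\rangle_w=\sum_jD_jh_jg_j$ is an inner product on $\HH$. By (\ref{diff}) and Assumption~\ref{A3},
\[
\langle Gh,g\rangle_w=\frac12\sum_{j\ne l}(-\partial_jD_l)(h_j-h_l)(g_j-g_l).
\]
So $G$ is self-adjoint for each of these inner products. It is also positive definite. Indeed, if $\langle Gh,h\rangle_w=0$, then the $h_j$ share a common value at $w$. That value equals $\sum_jD_jh_j=0$, so $h=0$.

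Hence $G$ is diagonalizable, with positive eigenvalues. For $t>0$, write $\HH_t$ for the kernel of $G-t$. It consists of the elements of $\HH$ of the form $(c_je^{-tw_j})_j$.

\textbf{Step 3: different exponents involve different jobs}. Let $h\in\HH_t$ and $g\in\HH_{t'}$ with $t\ne t'$. By self-adjointness, $\langle h,g\rangle_w=0$ for every $w\in I$. This says that the coordinatewise product $hg$ belongs to $\HH$, and hence to $\HH_{t+t'}$. Since $t+t'\ne t$, the same argument applied to $hg$ and $h$ gives $h^2g\in\HH_{2t+t'}$. Since $2t+t'\ne t'$,
\[
0=\langle h^2g,g\rangle_w=\sum_jD_jh_j^2g_j^2 .
\]
So $h_jg_j=0$ for every $j$. This proves the decomposition in (i).

No $C_i$ contains a coordinate vector, because $D_j>0$. Each $C_i$ therefore has dimension smaller than the number of jobs in its support, and $r\le J-m$.

If $r=J-1$, then $m=1$ and $C_1$ is a hyperplane. For every $w\in I$, the positive vector $(D_je^{-t_1w_j})_j$ is orthogonal to $C_1$, so its direction does not depend on $w$. Thus $D$ is logit on $a+I$. Conversely, if $D$ is logit on $a+I$ with parameters $(t,b)$, then $(c_je^{-tw_j})_j\in\HH$ whenever $\sum_jc_jb_je^{ta_j}=0$. Hence $r=J-1$. This proves (i).

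\textbf{Step 4: the effect of changing the wage distribution}. Let $E=\prod_jC(I_j)$, with the supremum norm and the pairing $(g,h)=\sum_j\int g_jh_j\,dw_j$. Let $\HH^\perp\subset E$ be the annihilator of $\HH$. It is closed, and $E=\HH\oplus\HH^\perp$.

Define $\Psi:\R^J\times C(I)\to E$ by the right-hand side of (\ref{data}). This map is continuously differentiable, and linear in its second argument. Put $M=\Psi(a,\cdot)$, and define $M^*:E\to C(I)$ by $M^*h=\sum_jD_jh_j$. Then $(Mg,h)=\int g\,M^*h\,dw$ for $g\in C(I)$, and $\ker M^*=\HH$. Moreover,
\[
(MM^*h)_j(w_j)=h_j(w_j)\int D_j^2\,dw_{-j}+\sum_{l\ne j}\int D_jD_l\,h_l(w_l)\,dw_{-j}.
\]
The first term is multiplication by a positive continuous function, which is invertible. The others are integral operators with continuous kernels, which are compact. So $MM^*$ is a Fredholm operator of index zero on $E$.

Its kernel is $\HH$, because $(MM^*h,h)=\int(M^*h)^2dw$. Its range therefore has codimension $r$. The range lies in $\HH^\perp$, which has the same codimension, so the two are equal. Hence $MM^*$ maps $\HH^\perp$ bijectively onto itself.

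\textbf{Step 5: the effect of changing amenities}. Let $h\in\HH$. By (i), each coordinate has the form $h_l=c_le^{-\vartheta_lw_l}$ with $\vartheta_l>0$, where possibly $c_l=0$. By (\ref{diff}),
\[
\Big(\frac{\partial\Psi}{\partial a_l}(a,f),\,h\Big)=\int f\sum_j(\partial_lD_j)h_j\,dw=c_l\vartheta_l\int fD_l\,e^{-\vartheta_lw_l}\,dw .
\]
This vanishes for all $l$ only if $h=0$. So the linear map $\Lambda$ from $\R^J$ to the dual of $\HH$, given by $\Lambda(e)(h)=(\partial_a\Psi(a,f)\,e,\,h)$, is onto. Write $\R^J=N\oplus N'$ with $N=\ker\Lambda$, so that $\dim N=J-r$.

Consider the map
\[
(n,n',g)\mapsto\Psi(a+n+n',\,f+M^*g),\qquad (n,n',g)\in N\times N'\times\HH^\perp .
\]
Its partial derivative in $(n',g)$ at the origin is $(n',g)\mapsto\partial_a\Psi\,n'+MM^*g$. This is a bijection onto $E$: the pairing with $\HH$ determines $n'$, and Step 4 then determines $g$. By the implicit function theorem in Banach spaces, there are $C^1$ functions $n'(n)$ and $g(n)$, defined near $n=0$ and vanishing there, such that
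\[
\Psi\big(a+n+n'(n),\ f+M^*g(n)\big)=p .
\]
For small $n$, the function $f+M^*g(n)$ is positive on $I$. Since $\sum_jD_j=1$, its integral equals $\sum_j\int p_j=1$, so it is a density. The identified set therefore contains the graph $\{a+n+n'(n)\}$, which proves (ii).

\textbf{Step 6: conclusion}. If $D$ is logit on $\R^J$, the computation in Theorem~\ref{th:formula} identifies $a$. Conversely, suppose that $a$ is identified at some $(a,I,f)$. Then (ii) forces $r=J-1$, and by (i) $D$ is logit on $a+I$. If $D$ is real analytic, it is then logit everywhere. If $D$ is only $C^1$ but identification holds for every $(a,I,f)$, take boxes increasing to $\R^J$. The exponent $t$ and the ratios $b_j/b_l$ are determined on any one box, so they agree across boxes. This proves (iii).

Finally, let $D$ be probit and let $(c_je^{-tw_j})_j\in\HH$. By analyticity, $\sum_lc_le^{-tw_l}D_l(a+w)=0$ on all of $\R^J$. Fix $j$, set $w_j=0$ and $w_l=-s$ for $l\ne j$, and let $s\to\infty$. Then $D_j\to1$. Each other $D_l$ is bounded by a Gaussian tail probability, so $e^{ts}D_l\to0$. Thus $c_j=0$ for every $j$. By (i) $r=0$, and (ii) gives (iv). \qed

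\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bayer, P., S. Khan and C. Timmins (2011). Nonparametric identification and estimation in a Roy model with common nonpecuniary returns. \emph{Journal of Business \& Economic Statistics} 29.

Bell, A. (2024). Job amenities and earnings inequality. Working paper, first version 2020.

Bonhomme, S. (2012). Functional differencing. \emph{Econometrica} 80.

Brown, C. (1980). Equalizing differences in the labor market. \emph{Quarterly Journal of Economics} 94.

Card, D., A. R. Cardoso, J. Heining and P. Kline (2018). Firms and labor market inequality: Evidence and some theory. \emph{Journal of Labor Economics} 36.

Chamberlain, G. (2010). Binary response models for panel data: Identification and information. \emph{Econometrica} 78.

Choo, E. and A. Siow (2006). Who marries whom and why. \emph{Journal of Political Economy} 114.

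DeLeire, T. and C. Timmins (2008). Roy model sorting and non-random selection in the valuation of a statistical life. NBER Working Paper 14364.

D'Haultf\oe uille, X. (2010). A new instrumental method for dealing with endogenous selection. \emph{Journal of Econometrics} 154.

D'Haultf\oe uille, X. and A. Maurel (2013). Inference on an extended Roy model, with an application to schooling decisions in France. \emph{Journal of Econometrics} 174.

Dupuy, A. and A. Galichon (2014). Personality traits and the marriage market. \emph{Journal of Political Economy} 122.

Dupuy, A. and A. Galichon (2022). A note on the estimation of job amenities and labor productivity. \emph{Quantitative Economics} 13. arXiv:2301.12542.

Heckman, J. and B. Honor\'e (1990). The empirical content of the Roy model. \emph{Econometrica} 58.

Hwang, H., W. R. Reed and C. Hubbard (1992). Compensating wage differentials and unobserved productivity. \emph{Journal of Political Economy} 100.

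Kim, J. K. and C. L. Yu (2011). A semiparametric estimation of mean functionals with nonignorable missing data. \emph{Journal of the American Statistical Association} 106.

Kruskal, J. B. (1977). Three-way arrays: Rank and uniqueness of trilinear decompositions. \emph{Linear Algebra and its Applications} 18.

Lamadon, T., J. Lise, C. Meghir and J.-M. Robin (2024). Labor market matching, wages, and amenities. NBER Working Paper 32687.

Lamadon, T., M. Mogstad and B. Setzler (2022). Imperfect competition, compensating differentials, and rent sharing in the US labor market. \emph{American Economic Review} 112.

Menzel, K. (2015). Large matching markets as two-sided demand systems. \emph{Econometrica} 83.

Rosen, S. (1974). Hedonic prices and implicit markets. \emph{Journal of Political Economy} 82.

Shao, J. and L. Wang (2016). Semiparametric inverse propensity weighting for nonignorable missing data. \emph{Biometrika} 103.

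Thaler, R. and S. Rosen (1976). The value of saving a life: Evidence from the labor market. In N. Terleckyj (ed.), \emph{Household Production and Consumption}. NBER.

Wu, F. and Y. Xin (2024). Estimating nonseparable selection models: A functional contraction approach. arXiv:2411.01799.
}

\end{document}
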